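# $ad$-nilpotent $\mathfrak b$-ideals in $sl(n)$ and Dyck paths: a proof by deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Andrews, Krattenthaler, Orsina and Papi that the $ad$-nilpotent ideals of class $k$ in a Borel subalgebra of $sl(n+1,\mathbb C)$ are in bijection with the Dyck paths of length $2n+2$ and height $k+1$. Striking a suitable row and column out of an ideal obeys the same rule as erasing the first peak of a path, and the theorem follows by induction.

## §1 Introduction

Let $\mathfrak b=\mathfrak h\oplus\mathfrak n$ be the Borel subalgebra of upper triangular matrices in $sl(n+1,\mathbb C)$, with $\mathfrak h$ diagonal and $\mathfrak n$ strictly upper triangular. Write $\mathcal I^n$ for the set of ideals of $\mathfrak b$ all of whose elements are $ad$-nilpotent.

By a result of Peterson, presented by Kostant [10], exactly $2^n$ of these ideals are Abelian. Orsina and Papi [12] expressed the number having any given class of nilpotence as a multiple sum. Andrews, Krattenthaler, Orsina and Papi [1] then proved that class $k$ corresponds to height $k+1$ for Dyck paths of length $2n+2$. They compute the class by a tableau algorithm and a zig-zag line, decompose an interval of Young's lattice accordingly, and recognize the resulting sum in Flajolet's theory of continued fractions. They also construct a bijection, now known, up to conventions, as the inverse of the zeta map [7].

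The combinatorial half of this result has since been treated in several ways. Hu [8] compares the levels of a semiorder with those of a plane tree. Ceballos, Fang and Mühle [2] and Fang [4] obtain the zeta map by reading one plane tree both breadth first and along its contour; see [9] for a related use of trees. Closest to our argument are the inductions of Pons [13] and of Gélinas, Segovia and Thomas [6]. In our language they add the *last* column of the ideal. This creates a *highest* peak of the path, whose position must then be tracked through the top two levels.

All these arguments cut the object into levels and control how neighbouring levels interlace. The aim of this note is to remove that step. We delete a different row and column, chosen so that the corresponding peak is always the *first* one. It then remains only to check that a new point can be inserted into a weakly increasing map in exactly one way. No level decomposition, tree traversal or counting formula is needed, and no outside result is used. Comparing two families through a common growth rule is the standard method of generating trees (see [14]), and the rule for Dyck paths is classical. Our contribution is the matching deletion for ideals; we do not claim that the resulting bijection is new.

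Sections 2 and 3 encode an ideal by a map and read off its class. Section 4 contains the deletion (Proposition 4.1) and the main theorem (Theorem 4.2). Section 5 recovers the principal enumeration formulas of [1].

We close with some notation. For an ideal $\mathfrak i$, put $\mathfrak i^1=\mathfrak i$ and $\mathfrak i^{m+1}=[\mathfrak i,\mathfrak i^m]$. Its *class of nilpotence* $n(\mathfrak i)$ is the least $k\ge0$ with $\mathfrak i^{k+1}=0$. Let $\mathcal D_N$ be the set of *Dyck paths* of length $2N$: paths from $(0,0)$ to $(2N,0)$, with steps $U=(1,1)$ and $D=(1,-1)$, that stay in $y\ge0$. The *height* $\operatorname{ht}(P)$ is the largest ordinate reached by $P$.

## §2 Preliminaries on ideals

We recall the usual description of $\mathcal I^n$. Put $N=n+1$, and let $E_{i,j}$ denote the matrix units.

An element of $\mathfrak b$ is $ad$-nilpotent exactly when its diagonal entries are all equal, hence all zero. Thus $\mathcal I^n$ consists of the ideals contained in $\mathfrak n$. Such an ideal is spanned by matrix units, since these have distinct weights under $\mathfrak h$. For $i<j$, the nonzero brackets of $E_{i,j}$ with the units in $\mathfrak n$ are, up to sign, the $E_{a,j}$ with $a<i$ and the $E_{i,b}$ with $b>j$. So the ideals correspond to the sets of positions above the diagonal that are closed under moving up and moving right.

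We record the number $f(j)$ of positions in column $j$. For $N\ge0$, let $\mathcal F_N$ be the set of weakly increasing maps $f$ from $\{0,1,\dots,N\}$ to itself such that $f(0)=0$ and $f(j)<j$ for $j>0$. Then
$$
f\longmapsto \mathfrak i_f=\operatorname{span}\{E_{i,j}:1\le i\le f(j)\} \tag{2.1}
$$
is a bijection from $\mathcal F_{n+1}$ to $\mathcal I^n$.

## §3 Reading off the class of nilpotence

For $f\in\mathcal F_N$, the *depth* of a point $j$ is the least $m\ge0$ for which the iterate $f^m$ sends $j$ to $0$. Let $d(f)$ be the largest depth of a point. The next statement is a form of [1, Proposition 3.2]. We prove it by comparing brackets with matrix products; the agreement of the two notions of nilpotence is noted in [5].

**Proposition 3.1.** *For $f\in\mathcal F_{n+1}$ we have $n(\mathfrak i_f)=d(f)-1$.*

*Proof.* We show that, for $m\ge1$, we have $\mathfrak i_f^m=0$ if and only if $f^m$ is identically zero.

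Let $V_j\subseteq\mathbb C^N$ be spanned by the first $j$ coordinate vectors. Each element of $\mathfrak i_f$ maps $V_j$ into $V_{f(j)}$. If $f^m(N)=0$, every product of $m$ such elements therefore vanishes, and so $\mathfrak i_f^m=0$.

Conversely, if $f^m(j)>0$, then $\mathfrak i_f^m$ contains
$$
[E_{f^m(j),f^{m-1}(j)},[\,\cdots[E_{f^2(j),f(j)},E_{f(j),j}]\cdots]]=E_{f^m(j),j}\ne0.\qquad\square
$$

## §4 A bijection with Dyck paths

Let $f\in\mathcal F_N$. Put $c_0=0$, and let $c_{i+1}$ be the smallest positive preimage of $c_i$, for as long as there is one. This gives a sequence
$$
0=c_0<c_1<\dots<c_s,
$$
which we call the *branch* of $f$. We write $s(f)=s$. Note that $c_i$ has depth $i$.

If $N\ge1$, then $s\ge1$ and $c_s$ is not a value of $f$. Hence $f$ restricts to a self-map of the other points. Renumbering them in order gives a map $f'\in\mathcal F_{N-1}$. In terms of ideals, we have struck out row $c_s$ and column $c_s$.

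**Proposition 4.1.** *For $N,s\ge1$, the map $f\mapsto f'$ is a bijection*
$$
\{f\in\mathcal F_N: s(f)=s\}\longrightarrow\{g\in\mathcal F_{N-1}: s(g)\ge s-1\},
$$
*and $d(f)=\max\{s,d(f')\}$.*

*Proof.* The deleted point has depth $s$, and all other points keep their depths. This gives the formula for $d(f)$. The branch of $f'$ still begins with $c_0,\dots,c_{s-1}$, so $s(f')\ge s-1$.

Now let $g\in\mathcal F_{N-1}$ have a branch beginning with $c_0,\dots,c_{s-1}$, and put $c=c_{s-1}$. To undo the deletion, we must insert a new point $x$ which becomes the smallest positive preimage of $c$. This gives a weakly increasing map precisely when $x$ is placed

- after $0$ and after every $j$ with $g(j)<c$, and
- before every $j>0$ with $g(j)\ge c$.

Since $g$ is weakly increasing, there is exactly one such place. It lies after $c$, because $g(j)<c$ for $0<j\le c$. So the extended map belongs to $\mathcal F_N$. Its branch is $c_0,\dots,c_{s-1},x$, because only $c$ has gained a preimage and $x$ has none. $\square$

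**Theorem 4.2** ([1, Theorem 4.4 and §5]). *For all $n,k\ge0$, there is an explicit bijection between the ideals in $\mathcal I^n$ with class of nilpotence $k$ and the Dyck paths of length $2n+2$ and height $k+1$.*

*Proof.* Let $s(P)$ be the number of initial up-steps of a Dyck path $P$. If $P=U^sDW$, erase its first peak to obtain $P'=U^{s-1}W$. For $N,s\ge1$ this is a bijection
$$
\{P\in\mathcal D_N: s(P)=s\}\longrightarrow\{Q\in\mathcal D_{N-1}: s(Q)\ge s-1\},
$$
whose inverse inserts $UD$ after the first $s-1$ steps. Moreover $\operatorname{ht}(P)=\max\{s,\operatorname{ht}(P')\}$. This is the rule of Proposition 4.1.

Let $\Phi$ send the only element of $\mathcal F_0$ to the empty path, and define recursively
$$
\Phi(f)=\Phi(f')\ \text{ with $UD$ inserted after the first $s(f)-1$ steps.} \tag{4.1}
$$
Since the two rules agree, induction on $N$ shows that $\Phi$ is a bijection $\mathcal F_N\to\mathcal D_N$ with $s(\Phi(f))=s(f)$ and $\operatorname{ht}(\Phi(f))=d(f)$. Take $N=n+1$ and apply (2.1) and Proposition 3.1. $\square$

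**Example.** We write $f$ as $(f(1),\dots,f(N))$. The deletions run down the table, and the paths are built from the bottom up.

| $f$ | branch | $s(f)$ | $\Phi(f)$ |
|---|---|---|---|
| $(0,0,1,2,2,4)$ | $0,1,3$ | $2$ | $U\,\underline{UD}\,DUUUDDUDD$ |
| $(0,0,2,2,3)$ | $0,1$ | $1$ | $\underline{UD}\,UUUDDUDD$ |
| $(0,1,1,2)$ | $0,1,2,4$ | $3$ | $UU\,\underline{UD}\,DUDD$ |
| $(0,1,1)$ | $0,1,2$ | $2$ | $U\,\underline{UD}\,UDD$ |
| $(0,1)$ | $0,1,2$ | $2$ | $U\,\underline{UD}\,D$ |
| $(0)$ | $0,1$ | $1$ | $\underline{UD}$ |

The first row describes an ideal of class $2$ in $\mathcal I^5$, and its path has height $3$.

**Remark.** To compare with [2, 4], view $f$ as the parent map of a plane tree. Then $c_s$ is its leftmost leaf, and $\Phi(f)$ is its contour. The running example of [1] is $f=(0,0,0,0,2,3,3,3,4,5,7,8,8,12)$, and (4.1) sends it to the path in Figure 3.c of that paper.

## §5 Enumeration formulas

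As in [1], every formula for Dyck paths of bounded height now counts ideals. We record two of them, taken from [1, Theorems 4.5 and 4.6].

**Corollary 5.1.** *Let $\alpha_n(h)$ be the number of ideals in $\mathcal I^n$ of class at most $h$, where $h\ge0$. Then*
$$
\alpha_n(h)=\sum_{r\in\mathbb Z}\frac{2r(h+3)+1}{2n+3}\binom{2n+3}{n+1-r(h+3)}. \tag{5.1}
$$
*The series $A_h=1+\sum_{n\ge0}\alpha_n(h)x^{n+1}$ is the continued fraction determined by $A_{-1}=1$ and $A_h=1/(1-xA_{h-1})$.*

*Proof.* By Theorem 4.2, $\alpha_n(h)$ counts the paths from $(0,0)$ to $(2n+2,0)$ that touch neither $y=-1$ nor $y=h+2$. The classical reflection formula for two barriers [11, Ch. 1] gives their number as
$$
\sum_{r\in\mathbb Z}\left[\binom{2n+2}{n+1-r(h+3)}-\binom{2n+2}{n-r(h+3)}\right],
$$
which equals (5.1) term by term. A Dyck path of height at most $h+1$ is uniquely a sequence of pieces $UQD$, with each $Q$ a Dyck path of height at most $h$. This gives the recursion. $\square$

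Finally we recover the multiple sum of [12], with its refinement by dimension from [1, Theorem 6.1]. This sum is indexed by level sizes, so here we use the familiar level-by-level count.

**Proposition 5.2.** *With $i_{k+2}=n+2$, and with square brackets denoting Gaussian binomial coefficients,*
$$
\sum_{\substack{\mathfrak i\in\mathcal I^n\\ n(\mathfrak i)=k}}t^{\dim\mathfrak i}
=\sum_{0=i_0<\dots<i_{k+1}=n+1}\ \prod_{j=0}^{k-1}t^{\,i_{j+1}(i_{j+3}-i_{j+2})}
\begin{bmatrix}i_{j+2}-i_j-1\\ i_{j+1}-i_j\end{bmatrix}_t .
$$

*Proof.* Let $d(f)=k+1$. The iterates of $f$ are weakly increasing, so the points of depth $0,1,\dots,k+1$ form consecutive nonempty intervals $L_0=\{0\},L_1,\dots,L_{k+1}$. Given these intervals, $f$ amounts to an arbitrary choice of weakly increasing maps $L_{m+1}\to L_m$ for $0\le m\le k$.

Put $r_m=|L_m|$. Since $\dim\mathfrak i_f=\sum_jf(j)$, the choices for a given $m$ contribute
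$$
t^{\,r_{m+1}(r_0+\dots+r_{m-1})}\begin{bmatrix}r_m+r_{m+1}-1\\ r_{m+1}\end{bmatrix}_t,
$$
which is $1$ for $m=0$. Substitute $r_m=i_{k+2-m}-i_{k+1-m}$. The Gaussian coefficients become the stated ones, with $j=k-m$, and the exponents add up to
$$
\sum_{b\ge a+2}r_ar_b=\sum_{j=0}^{k-1}i_{j+1}(i_{j+3}-i_{j+2}).\qquad\square
$$
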